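\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Xs}{X^\star}
\newcommand{\Xh}{\widehat X}
\newcommand{\rb}{\bar r}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfgd}{\texttt{BFGD}}
\newcommand{\algo}{\texttt{SBFD}}

\title{Finding Low-Rank Solutions from Any Starting Point:\\ The Sharp Rank Threshold for Factored First-Order Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a smooth, strongly convex function of a matrix, with condition number $\kappa$ and a minimizer of rank $s$. Gradient descent on $f(UV^\top)$ converges linearly once it is close to the solution. From an arbitrary start, factors with $r$ columns can have spurious local minima unless $r$ exceeds about $\kappa^2s/4$.

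We determine the rank that is really needed. Put $\rb=s$ for $\kappa\le3+2\sqrt2$, and $\rb=\frac{(\kappa+1)^4}{16\kappa(\kappa-1)^2}\,s\approx\kappa s/16$ otherwise. For $r>\rb$, a randomized factored method with two thin gradient products per iteration converges linearly from every starting point. For $r\ge(1+\eps)\rb$, a second method reaches relative accuracy $\rho$ with the optimal number $O_\eps(\sqrt\kappa\log(1/\rho))$ of gradients, all evaluated at matrices of rank at most $r$. For $r\le(1-\eps)\rb$, every method that evaluates $f$ and $\nabla f$ only at such matrices needs $\exp(\Omega_\eps(s\sqrt{\rb}))$ evaluations.
\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq:problem}
\underset{X\in\R^{m\times n}}{\text{minimize}}\quad f(X),
\end{equation}
where $f$ is convex and $L$-smooth, and its minimizer $\Xs$ has rank $s$ or lies near a matrix of rank $s$. We write $\mu$ for the (restricted) strong convexity parameter of $f$, and $\kappa=L/\mu$.

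\medskip\noindent\textit{Working with thin factors.}
To save time and memory, one keeps the iterate in the form $X=UV^\top$, where the factors have $r\ge s$ columns. Park, Kyrillidis, Caramanis and Sanghavi \cite{park} analyzed gradient descent on these factors, which they call \bfgd, for general $f$. Their main theorem gives linear convergence from a small neighborhood of the solution. The rate deteriorates with both $\kappa$ and $\sigma_1(\Xs)/\sigma_s(\Xs)$. Their initialization is guaranteed to reach that neighborhood only when $\kappa\le1+\sigma_s(\Xs)^2/(4608\|\Xs\|_F^2)$.

\medskip\noindent\textit{Motivation.}
Later work removed the initialization by increasing $r$. The factored landscape is benign when $r>(\kappa-1)^2s/4$, and this bound is sharp \cite{rzhang,mcrae}. With a truncated SVD at each step, $r>(2\kappa-1)s$ suffices \cite{liu}. Each of these bounds belongs to one family of algorithms. We ask for the smallest rank at which \emph{any} first-order method can succeed, and for the number of gradients it then needs.

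\medskip\noindent\textit{Our contributions.}
The answer is governed by the threshold
\begin{equation}\label{eq:rbar}
\rb=\begin{cases}s,&\kappa\le3+2\sqrt2,\\[3pt]
\dfrac{(\kappa+1)^4}{16\kappa(\kappa-1)^2}\,s=\Big(\dfrac{(\kappa-1)^2}{16\kappa}+\dfrac12+\dfrac{\kappa}{(\kappa-1)^2}\Big)s,&\kappa>3+2\sqrt2.\end{cases}
\end{equation}
At $\kappa=100$ it is about $6.64s$, against $199s$ and $2450s$ for the two bounds above.

\begin{itemize}
\item[$(i)$] We introduce \emph{Sketched Bi-Factored Descent} (\algo). Like \bfgd, it multiplies the gradient by two thin matrices per iteration and never decomposes an $m\times n$ matrix. It converges linearly from every starting point whenever $r>\rb$, and already at $r=s$ when $\kappa<3+2\sqrt2$. The rate does not depend on the singular values of $\Xs$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

\item[$(ii)$] The same theorem covers the setting of \cite{park}, where strong convexity is restricted and $\Xs$ is only approximately low-rank, at rank $r=O(\kappa s)$. A variant with a truncated SVD keeps the threshold \eqref{eq:rbar} when smoothness is restricted as well (Theorem~\ref{thm:restricted}).

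\item[$(iii)$] The threshold is sharp, constant included. Below $(1-\eps)\rb$, no method with low-rank queries is efficient, whatever its memory or running time (Theorem~\ref{thm:lower}). In particular, the initial point assumed in \cite{park} cannot then be found efficiently.

\item[$(iv)$] Above $(1+\eps)\rb$, the rank restriction costs only a constant factor: $O_\eps(\sqrt\kappa\log(1/\rho))$ gradients suffice (Theorem~\ref{thm:accel}).
\end{itemize}

\subsection{Where Do These Problems Arise?}
Global smoothness and strong convexity hold in weighted low-rank approximation with positive weights, in multi-response regression with a design of full column rank, and in logistic PCA with a ridge term. In the first case, for example, $\kappa$ is the ratio of the largest weight to the smallest, and is seldom close to one. In matrix sensing both properties hold with good constants only on low-rank matrices. Theorem~\ref{thm:restricted} is meant for that case.

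\subsection{Related Work}
Table~\ref{tab} compares the available guarantees for strongly convex $f$ with a minimizer of rank $s$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllc}
\toprule
Reference & Approach & Start & Requirement\\
\midrule
\cite{park,tong,lilin} & factored descent & local & $r=s$\\
\cite{rzhang,mcrae} & factored landscape & any & $r>(\kappa-1)^2s/4$\\
\cite{tzhang} & SVD, hard thresholding & any & $r>(\kappa-1)^2s/4$\\
\cite{axiotis} & regularized local search & global & $r\gtrsim s(\kappa+\log(1/\rho))$\\
\cite{liu} & SVD, shrinkage & any & $r>(2\kappa-1)s$\\
\midrule
This work & sketched factored descent & any & $r>\rb\approx\kappa s/16$\\
This work & lower bound for all methods & any & $r\ge(1-o(1))\rb$\\
\bottomrule
\end{tabular}
\caption{Ranks needed for convergence to $\Xs$.}\label{tab}
\end{table}

\noindent\textit{Factored methods.}
Preconditioning \cite{tong} and momentum \cite{lilin} improve the local rate of \bfgd. The sharp landscape threshold is due to R.~Y.~Zhang \cite{rzhang} in the symmetric case, and to McRae and Zhang \cite{mcrae} in the rectangular case. At $r=s$ it reads $\kappa<3$. Their spurious local minima show that a result like ours requires a change of algorithm.

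\medskip\noindent\textit{Thresholding methods.}
T.~Zhang \cite{tzhang} proves global linear convergence of projected gradient descent at the landscape threshold. The tight expansion bound for hard thresholding of vectors \cite{shen} corresponds to $\kappa<2+\sqrt5$ at $r=s$. The closest earlier work is that of Liu and Barber \cite{liu}, who found the optimal deterministic thresholding rules for step size $1/L$. Their guarantee, like that of \cite{axiotis}, compares with an arbitrary rank-$s$ matrix, which ours does not. The global results just cited need only restricted smoothness, at lower ranks than Theorem~\ref{thm:restricted} does. Axiotis and Sviridenko \cite{axiotis} ask for a computationally efficient algorithm with rank $O(\kappa s)$; \algo{} is one in our setting. Randomized SVDs \cite{halko} were used inside projected gradient descent in \cite{becker}, as approximations of the exact projection. We find that a single crude sketch has a \emph{better} worst case than the exact projection.

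\medskip\noindent\textit{Lower bounds.}
Lin, Mirrokni and Woodruff \cite{lmw} rule out sparsity $O(\kappa^{1-\gamma}s)$ for polynomial-time sparse least squares, assuming a small-set expansion hypothesis. Our bound is unconditional, but it counts queries and uses non-quadratic functions. The value $\kappa=3+2\sqrt2$ corresponds to the isometry constant $1/\sqrt2$, which is also the sharp constant for nuclear norm minimization \cite{cai}.

\section{Preliminaries}

\textit{Notation.}
We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_*$ for the Frobenius, spectral and nuclear norms, and $[X]_j$ for a best rank-$j$ approximation of $X$. Projectors are orthogonal. Throughout, $1\le s\le r$. Constants in $O(\cdot)$ are absolute, and those in $O_\eps(\cdot)$ depend only on $\eps$.

\medskip\noindent\textit{Assumptions.}
A function is $L$-smooth if its gradient is $L$-Lipschitz. It is $\mu$-strongly convex on a set if all $X,Y$ in that set satisfy
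\begin{equation}\label{eq:sc}
f(Y)\ge f(X)+\ip{\nabla f(X)}{Y-X}+\tfrac\mu2\|Y-X\|^2 .
\end{equation}
We work under one of two assumptions. Each comes with a step size $\eta$ and a contraction factor $\delta$.
\begin{itemize}
\item[(A)] $f$ is $L$-smooth and $\mu$-strongly convex on $\R^{m\times n}$, and $\rank(\Xs)\le s$. Here $\eta=\frac2{L+\mu}$ and $\delta=\frac{\kappa-1}{\kappa+1}$.
\item[(B)] $f$ is convex and $L$-smooth, has a minimizer $\Xs$ of any rank, and is $\mu$-strongly convex on the matrices of rank at most $r$. Here $\eta=1/L$ and $\delta^2=1-1/\kappa$.
\end{itemize}
Assumption (B) is that of \cite[Theorem 4.2]{park}, imposed at the search rank $r$. Under (A) we have \cite[Theorem 2.1.12]{nesterov}
\begin{equation}\label{eq:coco}
\ip{\nabla f(X)-\nabla f(Y)}{X-Y}\ge\tfrac{\mu L}{L+\mu}\|X-Y\|^2+\tfrac1{L+\mu}\|\nabla f(X)-\nabla f(Y)\|^2 .
\end{equation}
Consequently $X\mapsto X-\eta\nabla f(X)$ is $\delta$-Lipschitz.

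\begin{lemma}\label{lem:step}
Assume (A) or (B), and let $\Xh=[\Xs]_s$. If $\rank(X)\le r$, then
\[
\|X-\eta\nabla f(X)-\Xh\|^2\le\delta^2\|X-\Xh\|^2+\|\Xs-\Xh\|^2 .
\]
\end{lemma}
\begin{proof}
Under (A) this is the Lipschitz property. Under (B), put $G=\nabla f(X)$. Smoothness gives $f(X)-f(\Xs)\ge\|G\|^2/(2L)$ and $f(\Xh)-f(\Xs)\le\frac L2\|\Xs-\Xh\|^2$. By \eqref{eq:sc},
\[
\ip{G}{X-\Xh}\ge\tfrac1{2L}\|G\|^2-\tfrac L2\|\Xs-\Xh\|^2+\tfrac\mu2\|X-\Xh\|^2 .
\]
Insert this in the expansion of $\|X-\Xh-G/L\|^2$.
\end{proof}

\begin{definition}
A \emph{rank-$r$ method} is an algorithm, possibly randomized, that knows $\mu$, $L$ and $s$, and learns about $f$ only by querying $(f(X),\nabla f(X))$ at matrices $X$ of rank at most $r$. Its memory and computation are unrestricted.
\end{definition}

\noindent\textit{The \bfgd{} algorithm.}
\bfgd{} is gradient descent on $f(UV^\top)$ plus a multiple of a balancing term $g(U^\top U-V^\top V)$, with $r=s$. We take $g$ to be $L$-smooth and $\mu$-strongly convex. Let $\mathrm{dist}$ denote the distance from $(U,V)$ to the set of balanced factorizations of $\Xh$. Theorem 4.2 of \cite{park} assumes
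\begin{equation}\label{eq:A1}
\mathrm{dist}(U_0,V_0)\le\sqrt{2\sigma_s(\Xs)}\big/(10\sqrt\kappa).
\end{equation}
It shows that $\mathrm{dist}^2$ then contracts by a factor $1-\Theta\big(\sigma_s(\Xs)/(\kappa\sigma_1(\Xs))\big)$ per step, down to a floor proportional to $\|\Xs-\Xh\|^2$.

\section{The Sketched Bi-Factored Descent (\algo) Algorithm}

A gradient step brings us closer to $\Xh$ but raises the rank. Lowering the rank again may move us away from $\Xh$, and the method converges if this loss is smaller than the gain. Hard thresholding to rank $r$ can multiply the squared error by $1+\Theta(\sqrt{s/r})$, which forces $r\gtrsim\kappa^2s$. We describe two random operations whose expected loss is only about $1+s/(4r)$.

\subsection{Lowering the Rank with One Sketch}

\begin{lemma}\label{lem:sketch}
Let $k>2s+2$. Let $\Omega\in\R^{n\times k}$ have independent standard Gaussian entries, and let $P$ be the projector onto the range of $Z\Omega$, where $Z\in\R^{m\times n}$. For every $\Xh$ of rank at most $s$,
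\[
\E\|PZ-\Xh\|^2\le(1+q')\|Z-\Xh\|^2,\qquad q'=\frac{s}{4(k-2s-2)} .
\]
\end{lemma}
The proof is in Appendix~\ref{app:sketch}. Unlike the usual bounds for the randomized SVD \cite{halko}, this one measures the distance to an arbitrary low-rank matrix, not to $Z$.

\subsection{Lowering the Rank Optimally}

Let $q=\big(\sqrt{r/s}-\sqrt{r/s-1}\big)^2$. This is the root in $(0,1]$ of
\begin{equation}\label{eq:q}
(1+q)^2s=4qr .
\end{equation}
We define a random matrix $\cR(Z)$ of rank at most $r$. If $\rank(Z)\le r$, put $\cR(Z)=Z$. Otherwise take an SVD $Z=\sum_iz_iu_iv_i^\top$ with $z_1\ge z_2\ge\cdots$, padded with zeros. For $\tau>0$ set
\[
y_i=\min\{z_i,\,(1+q)(z_i-\tau)_+\},\qquad x_i=\max\{y_i,2\tau\},\qquad p_i=y_i/x_i .
\]
Choose the smallest $\tau>0$ with $\tau\ge z_{4r+1}$ and $\sum_ip_i\le r$. The sum is continuous in $\tau$, exceeds $r$ near zero and vanishes for large $\tau$. So this choice exists, and it satisfies
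\begin{equation}\label{eq:alt}
\textstyle\sum_ip_i=r\qquad\text{or}\qquad\tau=z_{4r+1}.
\end{equation}
Draw $\xi$ uniformly from $[0,1)$, and select $i$ if the interval $[\sum_{j<i}p_j,\sum_{j\le i}p_j)$ meets $\xi+\mathbb Z$. Index $i$ is selected with probability $p_i$, and at most $r$ indices are selected. Put
\[
\cR(Z)=\sum_{i\text{ selected}}x_iu_iv_i^\top .
\]
This combines firm shrinkage \cite{gao} with the sampling of singular components used for unbiased low-rank approximation \cite{benzing,barnes}. It depends only on the leading $4r+1$ singular triplets of $Z$.

\begin{lemma}\label{lem:round}
For every $Z$ and every $\Xh$ of rank at most $s$, we have $\E\|\cR(Z)-\Xh\|^2\le(1+q)\|Z-\Xh\|^2$.
\end{lemma}
The proof is in Appendix~\ref{app:round}.

\medskip\noindent\textit{The \algo{} algorithm.}
Algorithm~\ref{alg} applies the sketch to $Z=X_t-\eta\nabla f(X_t)$, where $X_t=U_tV_t^\top$, without forming $Z$. Lines 4 and 5 produce $UV^\top=PZ$. An iteration costs two products of the gradient with a $k$-column matrix, plus $O((m+n)k^2)$ operations. When $k=r$, the method needs no SVD, no regularizer and no knowledge of $s$.

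\begin{algorithm}[ht]
\caption{\algo}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} rank $r$, sketch width $k\ge r$, any $U_0\in\R^{m\times r}$ and $V_0\in\R^{n\times r}$.
\FOR{$t=0,1,2,\dots$}
\STATE Draw a fresh standard Gaussian $\Omega\in\R^{n\times k}$.
\STATE $U\leftarrow$ an orthonormal basis of the range of $U_t(V_t^\top\Omega)-\eta\,\nabla f(U_tV_t^\top)\,\Omega$.
\STATE $V\leftarrow V_t(U_t^\top U)-\eta\,\nabla f(U_tV_t^\top)^\top U$.
\STATE If $k=r$, set $(U_{t+1},V_{t+1})=(U,V)$. Otherwise let $(U_{t+1},V_{t+1})$ be factors of $\cR(UV^\top)$, computed from the thin SVD of $V$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Global Convergence and Its Limits}

\subsection{Linear Convergence from Any Starting Point}

\begin{theorem}\label{thm:main}
Assume (A) or (B), and let $\Xh=[\Xs]_s$ and $k>2s+2$. Put $c=1+q'$ if $k=r$, and $c=(1+q)(1+q')$ if $k>r$. From every starting point, the iterates of \algo{} satisfy
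\[
\E\|X_{t+1}-\Xh\|^2\le c\,\delta^2\,\E\|X_t-\Xh\|^2+c\,\|\Xs-\Xh\|^2\qquad\text{for all }t\ge0 .
\]
\end{theorem}
\begin{proof}
Condition on $X_t$ and apply Lemmas~\ref{lem:round} (if $k>r$), \ref{lem:sketch} and \ref{lem:step} in turn.
\end{proof}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[$(i)$] Assume (A), and suppose $\kappa<3+2\sqrt2$ or $r>\rb$. Then $\omega:=1-(1+q)\delta^2$ is positive. Any $k\ge\max\{r,\,2s+2+s/(2\omega)\}$ gives
\[
\E\|X_t-\Xs\|^2\le(1-\omega/2)^t\|X_0-\Xs\|^2 .
\]
If $r\ge(1+\eps)\rb$ with $0<\eps\le1$, then $\omega\ge\eps/(2\kappa)$.
\item[$(ii)$] Assume (A) and $k=r$. Convergence is linear if $r>\frac{(\kappa-1)^2}{16\kappa}s+2s+2$. If $r\ge(\kappa/8+2)s+2$, then $\E\|X_t-\Xs\|^2\le e^{-2t/\kappa}\|X_0-\Xs\|^2$.
\item[$(iii)$] Assume (B) and $k=r\ge(\kappa/2+2)s+2$. Then
\[
\E\|X_t-\Xh\|^2\le\big(1-\tfrac1{2\kappa}\big)^t\|X_0-\Xh\|^2+3\kappa\|\Xs-\Xh\|^2 .
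\]
\end{itemize}
\end{corollary}
\begin{proof}
$(i)$ The condition $\kappa<3+2\sqrt2$ means $\delta^2<1/2$, and then $\omega>0$ because $q\le1$. If $\delta^2\ge1/2$, then $\rb=s/(4\delta^2(1-\delta^2))$. The function $4x/(1+x)^2$ increases on $(0,1]$, so by \eqref{eq:q} the inequality $q<\delta^{-2}-1$ is equivalent to $r>\rb$. The choice of $k$ gives $q'\le\omega/2$, hence $c\delta^2\le1-\omega/2$.

Now let $r\ge(1+\eps)\rb$. By \eqref{eq:q}, $q\delta^2=\delta^2(1+q)^2s/(4r)$. This is at most $\delta^2s/r$ always, and at most $s/(4\delta^2r)$ since $\omega>0$. Using the first bound if $\delta^2\le1/2$ and the second otherwise, we get $q\delta^2\le(1-\delta^2)/(1+\eps)$. Thus $\omega\ge\frac{\eps}{1+\eps}(1-\delta^2)\ge\eps/(2\kappa)$.

$(ii)$ The first condition says that $q'<4\kappa/(\kappa-1)^2=\delta^{-2}-1$. The second gives $q'\le2/\kappa$, and $\delta^2\le e^{-4/\kappa}$.

$(iii)$ Here $q'\le1/(2\kappa)$, so $c\delta^2\le1-1/(2\kappa)$ and $c\le3/2$. Sum the geometric series.
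\end{proof}

By \eqref{eq:rbar}, the simplest version $k=r$ thus comes within $\frac32s+2$ columns of the threshold when $\kappa>3+2\sqrt2$.

\subsection{When Smoothness Is Also Restricted}

\begin{theorem}\label{thm:restricted}
Let $\ell=5r+s+1$. Suppose that $f$ is differentiable and that, for all $X,Y$ of rank at most $\ell$,
\[
\tfrac\mu2\|Y-X\|^2\le f(Y)-f(X)-\ip{\nabla f(X)}{Y-X}\le\tfrac L2\|Y-X\|^2 .
\]
Take $\eta$ and $\delta$ as in (A), and iterate $X_{t+1}=\cR(X_t-\eta\nabla f(X_t))$ from any $X_0$ of rank at most $r$. For every $\Xh$ of rank at most $s$, the errors $e_t=(\E\|X_t-\Xh\|^2)^{1/2}$ satisfy
\[
e_{t+1}\le\sqrt{1+q}\,\big(\delta e_t+\eta\sqrt\ell\,\|\nabla f(\Xh)\|_2\big).
\]
\end{theorem}
The proof is in Appendix~\ref{app:round}. The recursion contracts under the same condition as Corollary~\ref{cor:main}$(i)$. For matrix sensing with $r=s$, the condition is that the restricted isometry constant of order $6s+1$ be less than $1/\sqrt2$.

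\subsection{No Method Succeeds Below the Threshold}

\begin{theorem}\label{thm:lower}
Let $\kappa>3+2\sqrt2$, $\delta=\frac{\kappa-1}{\kappa+1}$ and $0<\eps<1$. Suppose
\[
s\le r\le(1-\eps)\rb,\qquad\rb\ge576\,\eps^{-3},\qquad\min\{m,n\}\ge2\rb+1 .
\]
For every rank-$r$ method that makes at most $N$ queries, there is a function $f$ satisfying (A), whose minimizer has $s$ singular values equal to one, with the following property. With probability at least
\[
1-2(N+1)\exp\big(-\eps^{3/2}s\sqrt{\rb}/192\big),
\]
the output $\bar X$ satisfies $\|\bar X-\Xs\|^2\ge\frac{2\delta^2-1}{4}\|\Xs\|^2$. On the same event, $\|\bar X-\Xs\|^2\ge\frac12$ if $\rank(\bar X)\le r$.
\end{theorem}
The proof is in Appendix~\ref{app:lower}. The number of queries needed is exponential in $s^{3/2}$ for fixed $\kappa$, and exponential in $\sqrt\kappa$ for fixed $s$.

\subsection{The Optimal Rate Above the Threshold}

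\begin{theorem}\label{thm:accel}
Assume (A), and let $0<\eps<1$, $r\ge(1+\eps)\rb$ and $0<\rho\le1/2$. There is a rank-$r$ method which, given a bound $D_0\ge\|\Xs\|$, makes $O_\eps(\sqrt\kappa\log(1/\rho))$ queries and returns $\bar X$ with $\E\|\bar X-\Xs\|^2\le\rho^2D_0^2$.
\end{theorem}
The proof is in Appendix~\ref{app:accel}. For $\kappa$ bounded away from one and in high dimension, the order $\sqrt\kappa\log(1/\rho)$ cannot be improved even with unrestricted queries \cite{nesterov,woodworth}. Indeed, a hard function $\varphi$ of a vector gives the function $\varphi(Xe_1)+\frac\mu2\|X(I-e_1e_1^\top)\|^2$, whose minimizer has rank one.

\medskip\noindent\textit{What is left open.}
Theorem~\ref{thm:lower} needs $\rb$ to be large, and we prove sharpness only for the class (A). The method of Theorem~\ref{thm:accel} soft-thresholds the singular values of $m\times n$ matrices, and its constants are large. We do not know whether an iteration as simple as \algo{} attains the accelerated rate at the threshold.

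\section{Initialization}

Our results also decide when the starting point required by \bfgd{} can be computed. The next statement replaces the condition $\kappa\approx1$ of \cite[Corollary 5.2]{park}.

\begin{corollary}
Assume (A) with $\rank(\Xs)=s$, and write $\sigma=\sigma_s(\Xs)$.
\begin{itemize}
\item[$(i)$] In the setting of Corollary~\ref{cor:main}$(i)$, run \algo{} from zero for $t\ge\frac2\omega\log\frac{1024\kappa\|\Xs\|^2}{\beta\sigma^2}$ steps. With probability at least $1-\beta$, the balanced factors of $[X_t]_s$ satisfy \eqref{eq:A1}.
\item[$(ii)$] In the setting of Theorem~\ref{thm:lower}, the worst-case probability that a rank-$r$ method with $N$ queries finds a pair satisfying \eqref{eq:A1} is at most $2(N+1)\exp(-\eps^{3/2}s\sqrt{\rb}/192)$.
\end{itemize}
\end{corollary}
\begin{proof}
$(i)$ By Markov's inequality, with probability at least $1-\beta$ we have
\[
e:=\|[X_t]_s-\Xs\|\le2\|X_t-\Xs\|\le\sigma/(16\sqrt\kappa).
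\]
Lemma 5.14 of \cite{tu} states that the balanced factors of a rank-$s$ matrix at distance $e\le\sigma/2$ from $\Xs$ satisfy $\mathrm{dist}^2\le\frac{2}{\sqrt2-1}e^2/\sigma$. This is less than $\sigma/(50\kappa)$.

$(ii)$ For the hard function $\sigma_1(\Xs)=\sigma=1$. So \eqref{eq:A1} implies $\|U_0V_0^\top-\Xs\|\le\sqrt2\,\mathrm{dist}+\frac12\mathrm{dist}^2\le0.21<1/\sqrt2$.
\end{proof}

Below the threshold, then, some local hypothesis such as that of \cite{park} is unavoidable.

\appendix

\section{Proof of Lemma~\ref{lem:sketch}}\label{app:sketch}

For any projector $P$, expanding the squares gives
\begin{equation}\label{eq:id}
\|PZ-\Xh\|^2=\|Z-\Xh\|^2-\|Z-PZ\|^2+2\ip{(I-P)Z}{\Xh}.
\end{equation}
Let $B$ be the projector onto the row space of $\Xh$. Then $\rank(B)\le s$ and $\Xh=ZB-(Z-\Xh)B$. Hence, for every $Q\succeq0$,
\begin{equation}\label{eq:cross}
\ip{QZ}{\Xh}\le s\,\|Z^\top QZ\|_2+\sqrt s\,\|QZ\|_2\,\|Z-\Xh\| .
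\end{equation}

We need to control $Q=I-\E P$. Approximate formulas for $\E P$, and bounds in terms of the error of a sketch of width $k-1$, appear in \cite{dllm,dr}. The next inequality has no error term and uses the width $k$ itself, which is essential below.

\begin{lemma}\label{lem:EP}
Let $k\ge3$, and let $Z=\sum_iz_iu_iv_i^\top$ be a compact SVD of rank greater than $k$. Put $\lambda=\E\|Z-PZ\|^2/(k-2)$. Then $(\E P)u_i=p_iu_i$, where $p_i\ge z_i^2/(z_i^2+\lambda)$.
\end{lemma}
\begin{proof}
By rotation invariance we may assume that $Z$ is square and diagonal, with positive entries $z_i$. Changing the sign of a row of $\Omega$ conjugates $P$ by the corresponding sign matrix. So $\E P$ is diagonal, with entries $p_i=\E P_{ii}$.

Fix $i$. Multiplying $\Omega$ on the right by an orthogonal matrix that depends only on row $i$ changes neither $P$ nor the law of the other rows. We may therefore assume that row $i$ is $(\chi,0,\dots,0)$, where $\chi^2$ is chi-squared with $k$ degrees of freedom and independent of the other rows. Put $t=z_i^2\chi^2$.

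Let $\omega_1,\dots,\omega_k$ be the columns of $\Omega$, and let $\omega_0$ be an independent standard Gaussian vector. Let $Z'$ be $Z$ with $z_i$ replaced by zero, and let $P'$ project onto the span of $Z'\omega_2,\dots,Z'\omega_k$. Put $w_j=(I-P')Z'\omega_j$ for $j=0,1$, and let $S=(\ip{w_a}{w_b})_{a,b\in\{0,1\}}$. Then $P=P'+vv^\top/\|v\|^2$ with $v=\sqrt t\,e_i+w_1$, and $e_i$ is orthogonal to $w_0$, $w_1$ and the range of $P'$. Writing $\Delta=\sqrt{\det(S+tI)}$, we obtain
\[
P_{ii}=\frac{t}{t+S_{11}},\qquad
\|(I-P)Z'\omega_0\|^2=S_{00}-\frac{S_{01}^2}{t+S_{11}}=\frac{\Delta^2}{t+S_{11}}-t .
\]

Given $P'$, the vectors $w_0$ and $w_1$ are independent centered Gaussians with the same law. Thus the law of $S$ is invariant under conjugation by rotations, and $S$ is independent of $t$. Given $t$ and the eigenvalues $s_1,s_2$ of $S$, we have $S_{11}=s_1\cos^2\varphi+s_2\sin^2\varphi$ with $\varphi$ uniform. The average of $(a\cos^2\varphi+b\sin^2\varphi)^{-1}$ is $(ab)^{-1/2}$, so the conditional mean of $1/(t+S_{11})$ is $1/\Delta$. With $u=\Delta-t\ge0$, this gives
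\[
p_i=\E\frac1{1+u/t},\qquad\E u=\E\|(I-P)Z'\|^2\le\E\|(I-P)Z\|^2=(k-2)\lambda .
\]
For fixed $S$, the quantity $u=\sqrt{(t+s_1)(t+s_2)}-t$ is nondecreasing in $t$, while $1/t$ is decreasing. Chebyshev's association inequality and $\E\chi^{-2}=1/(k-2)$ give $\E[u/t]\le\E u\cdot\E[1/t]\le\lambda/z_i^2$. By Jensen's inequality, $p_i\ge1/(1+\lambda/z_i^2)$.
\end{proof}

We now prove Lemma~\ref{lem:sketch}. If $\rank(Z)\le k$, then $PZ=Z$ almost surely. Otherwise Lemma~\ref{lem:EP} gives
\[
\|Z^\top QZ\|_2\le\max_i\frac{\lambda z_i^2}{\lambda+z_i^2}\le\lambda,\qquad
\|QZ\|_2\le\max_i\frac{\lambda z_i}{\lambda+z_i^2}\le\frac{\sqrt\lambda}2 .
\]
Take expectations in \eqref{eq:id} and use \eqref{eq:cross}:
\[
\E\|PZ-\Xh\|^2\le\|Z-\Xh\|^2-(k-2-2s)\lambda+\sqrt{s\lambda}\,\|Z-\Xh\| .
\]
The maximum of the last two terms over $\lambda\ge0$ is $q'\|Z-\Xh\|^2$. \hfill$\blacksquare$

\section{Proofs of Lemma~\ref{lem:round} and Theorem~\ref{thm:restricted}}\label{app:round}

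\textit{Proof of Lemma~\ref{lem:round}.}
We may assume $\rank(Z)>r$. Put $\theta=(1+q)\tau$, $n_i=(1+q)z_i-y_i\ge0$ and $N=\sum_in_iu_iv_i^\top$. Since $\E\cR(Z)=\sum_iy_iu_iv_i^\top$ and $\E\|\cR(Z)\|^2=\sum_ix_iy_i$, we have
\[
\E\|\cR(Z)-\Xh\|^2-(1+q)\|Z-\Xh\|^2=\sum_i\big(x_iy_i-(1+q)z_i^2\big)+2\ip{N}{\Xh}-q\|\Xh\|^2 .
\]
By von Neumann's trace inequality, the last two terms together are at most
\[
\frac1q\sum_{i\le s}\sigma_i(N)^2\le\frac{s\theta^2}q+\frac1q\sum_i(n_i^2-\theta^2)_+ .
\]
By \eqref{eq:q}, $s\theta^2/q=4r\tau^2$. It therefore suffices to show that $\sum_ih_i\le-4r\tau^2$, where
\[
h_i=x_iy_i-(1+q)z_i^2+(n_i^2-\theta^2)_+/q .
\]
We claim that $h_i\le-4\tau^2p_i$ for every $i$, and that $h_i\le-\tau^2$ whenever $z_i\ge\tau$. We drop the index and check three ranges.
\begin{itemize}
\item If $z<\tau$, then $y=p=0$ and $n<\theta$, so $h\le0$.
\item If $\tau\le z\le\theta/q$, then $n=\theta$ and $(1+q)z=y+\theta$, so $h=xy-(y+\theta)^2/(1+q)$.

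When $y\le2\tau$ we have $x=2\tau$. The bound $(y+\theta)^2\ge4\theta y$ gives $h\le-2\tau y=-4\tau^2p$. The bound $(y+\theta)^2\ge\theta^2+2\theta y$ gives $h\le-\tau^2$.

When $y\ge2\tau$ we have $x=y$. The derivative of $h$ in $y$ is $2(qy-\theta)/(1+q)\le0$. So $h$ is at most its value at $y=2\tau$, which is at most $-4\tau^2$.
\item If $z>\theta/q$, then $z>2\tau$, $x=y=z$ and $n=qz$. Hence $h=-\theta^2/q\le-4\tau^2$.
\end{itemize}
The first alternative in \eqref{eq:alt} and the first claim give $\sum_ih_i\le-4r\tau^2$. Under the second alternative, at least $4r$ indices have $h_i\le-\tau^2$ and the rest have $h_i\le0$, which gives the same bound. \hfill$\blacksquare$

\medskip\noindent\textit{Proof of Theorem~\ref{thm:restricted}.}
Condition on $X_t$, and put $Z=X_t-\eta\nabla f(X_t)$. Let $P$ project onto the span of the columns of $X_t$, the columns of $\Xh$, and the leading $4r+1$ left singular vectors of $Z$. Then $\rank(P)\le\ell$. On the linear space $\{X:PX=X\}$, the function $f$ is $\mu$-strongly convex and $L$-smooth, with gradient $P\nabla f$. By \eqref{eq:coco} on that space,
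\[
\|PZ-\Xh\|\le\delta\|X_t-\Xh\|+\eta\|P\nabla f(\Xh)\|\le\delta\|X_t-\Xh\|+\eta\sqrt\ell\,\|\nabla f(\Xh)\|_2 .
\]
The leading $4r+1$ singular triplets of $Z$ are also leading triplets of $PZ$, so $\cR(Z)=\cR(PZ)$. Apply Lemma~\ref{lem:round} to $PZ$, and then Minkowski's inequality. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We hide a random rank-$s$ minimizer behind one fixed quadratic. Rescale so that $\mu=1-\delta$ and $L=1+\delta$, and put $\alpha=1-\delta^2<1/2$. Let $d=\lceil s/(2\alpha)\rceil$. Since $s/(2\alpha)=2\delta^2\rb$, we have $\rb<d\le2\rb+1$. We place $d\times d$ matrices in the upper left corner of $\R^{m\times n}$.

Let $\Pi$ be a uniformly random rank-$s$ projector on $\R^d$, and put
\[
M=\tfrac sdI_d,\qquad f_0(X)=\tfrac12\|X-M\|^2,\qquad D^2=\|\Pi-M\|^2=s(1-s/d).
\]
Note that $D^2\ge(2\delta^2-1)s$, and that $D^2\ge1/2$ because $d\ge s+1$. For a matrix $X$ of rank at most $r$, write $A=X-M$ and $\sigma=\ip{A}{\Pi-M}$. By the Eckart--Young theorem, $\|A\|^2\ge b^2:=(d-r)s^2/d^2$. Define
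\[
\mathcal S_\Pi=\{X:\ \rank(X)\le r,\ |\sigma|\le\eps\|A\|^2/24\}.
\]

\noindent\textit{Step 1: an inequality on $\mathcal S_\Pi$.}
We have $sd-\alpha d^2=\frac{s^2}{4\alpha}-\alpha(d-\frac s{2\alpha})^2\ge\delta^2s\rb-\alpha$. Using $\alpha\le\delta^2$, $\rb-r\ge\eps\rb\ge2$ and $d-r\le2\rb$, we get
\[
\delta^2b^2-\alpha D^2=\frac s{d^2}\big(sd-\alpha d^2-\delta^2sr\big)\ge\frac{\delta^2s^2\eps\rb}{2d^2}\ge\frac\eps4\,\delta^2b^2 .
\]
So $\alpha D^2\le(1-\eps/4)\delta^2\|A\|^2$. Since $\delta>2/3$, every $X\in\mathcal S_\Pi$ satisfies
\begin{equation}\label{eq:slack}
\delta\|A\|^2-\frac\alpha\delta D^2\ge\frac\eps6\|A\|^2\ge4|\sigma| .
\end{equation}

\noindent\textit{Step 2: the hard function.}
We use the interpolation criterion of \cite{taylor}, and recall its proof because our family of points is infinite. Suppose that triples $(a_i,g_i,\psi_i)$ satisfy
\begin{equation}\label{eq:interp}
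\psi_i\ge\psi_j+\ip{g_j}{a_i-a_j}+\tfrac1{4\delta}\|g_i-g_j\|^2\qquad\text{for all }i,j .
\end{equation}
Put $F(g)=\sup_i\{\ip{a_i}{g}-\psi_i+\frac1{4\delta}\|g-g_i\|^2\}$. By \eqref{eq:interp}, the supremum at $g=g_j$ is attained at $i=j$. So $F$ is proper, closed and $\frac1{2\delta}$-strongly convex, with $a_j\in\partial F(g_j)$. Its conjugate $\psi$ is therefore convex and $2\delta$-smooth, with $\psi(a_j)=\psi_j$ and $\nabla\psi(a_j)=g_j$.

Take the triples $(A,\delta A,\frac\delta2\|A\|^2)$ for $X\in\mathcal S_\Pi$, together with $(\Pi-M,\,-\mu(\Pi-M),\,-\frac\mu2D^2)$. For two triples of the first kind, \eqref{eq:interp} reads $\frac\delta2\|A-A'\|^2\ge\frac\delta4\|A-A'\|^2$. For a mixed pair, the two inequalities expand to
\[
\delta\|A\|^2-\tfrac\alpha\delta D^2\ge2L\sigma\qquad\text{and}\qquad\delta\|A\|^2-\tfrac\alpha\delta D^2\ge-2\mu\sigma .
\]
Both follow from \eqref{eq:slack}. Define $f_\Pi(X)=\psi(X-M)+\frac\mu2\|X-M\|^2$. This function is $\mu$-strongly convex and $L$-smooth, and its minimizer is $\Pi$. On $\mathcal S_\Pi$ it has the same values and gradients as $f_0$.

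\medskip\noindent\textit{Step 3: a fixed query is very likely to lie in $\mathcal S_\Pi$.}
Fix $X$ of rank at most $r$. Let $A_0$ be the symmetric traceless part of the corner block of $A$. Then $\sigma=\ip{A_0}{\Pi}$ and $\|A_0\|\le\|A\|$. Realize $\Pi$ as the projector onto the range of a standard Gaussian matrix $\Gamma\in\R^{d\times s}$. By invariance, $\E[\Gamma\Gamma^\top\mid\Pi]=d\,\Pi$.

Take $t=\pm d/(4\|A\|)$, and let $x_i$ be the eigenvalues of $tA_0/d$. They satisfy $\sum_ix_i=0$ and $\sum_ix_i^2\le1/16$. By Jensen's inequality, and since $-\frac12\log(1-2x)\le x+2x^2$ for $|x|\le1/4$,
\[
\E e^{t\sigma}\le\E\exp\big(\tfrac td\ip{A_0}{\Gamma\Gamma^\top}\big)=\prod_i(1-2x_i)^{-s/2}\le e^{s/8}.
\]
Put $w=\eps^{3/2}\sqrt{\rb}/24\ge1$. Since $d\|A\|\ge s\sqrt{d-r}\ge s\sqrt{\eps\rb}$, Markov's inequality gives
\[
\Pr(X\notin\mathcal S_\Pi)\le2\exp(s/8-sw/4)\le2\exp(-sw/8).
\]

\noindent\textit{Step 4: conclusion.}
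Run the method on $f_0$, stopping after $N$ queries at the latest. Its queries and the truncation $[\bar X]_r$ of its output are independent of $\Pi$. All of them lie in $\mathcal S_\Pi$ with probability at least $1-2(N+1)e^{-sw/8}$. By Fubini's theorem, the same bound holds for some fixed $\Pi$, over the randomness of the method alone. On this event the runs on $f_0$ and $f_\Pi$ coincide, and the matrix $X=[\bar X]_r$ satisfies
\[
\|X-\Pi\|^2=\|A\|^2-2\sigma+D^2\ge D^2 .
\]
Finally, $\|[\bar X]_r-\Pi\|\le2\|\bar X-\Pi\|$ and $\|\Pi\|^2=s$. The two lower bounds on $D^2$ give the two claims. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:accel}}\label{app:accel}

Normalize $f(\Xs)=0$; the method never uses function values. The method solves $O_\eps(1)$ convex subproblems per epoch. Each leaves a large subspace free and penalizes the nuclear norm of the remaining block. The free subspaces are chosen so that the average of the resulting gradients is small in spectral norm.

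\subsection{Two lemmas}

The first lemma shows that momentum keeps the penalized block at low rank. It follows an idea of Lin and Xiao \cite{linxiao} for sparse vectors.

\begin{lemma}\label{lem:fista}
Let $\phi\ge0$ be $\nu$-strongly convex and $\Lambda$-smooth, with $\Lambda=3L$. Let $P,P'$ be projectors, and put $\cN(X)=(I-P)X(I-P')$. Let $F=\phi+\lambda\|\cN(\cdot)\|_*$, where $\lambda=\lambda(E):=\sqrt{66LE/p}$. Suppose $F(X_0)\le E$ and $\rank\cN(X_0)\le p$. With $X_{-1}=X_0$ and $\beta=\frac{\sqrt\Lambda-\sqrt\nu}{\sqrt\Lambda+\sqrt\nu}$, iterate
\[
Y_t=X_t+\beta(X_t-X_{t-1}),\qquad X_{t+1}=\operatorname{prox}_{(\lambda/\Lambda)\|\cN(\cdot)\|_*}\big(Y_t-\nabla\phi(Y_t)/\Lambda\big).
\]
Then for all $t$,
\[
F(X_t)\le F(X_0),\qquad\rank\cN(X_t)\le p,\qquad\rank(Y_t)\le\rank(P)+\rank(P')+2p .
\]
The gap $F(X_t)-\min F$ falls by any factor $K\ge2$ within $O(\sqrt{L/\nu}\log K)$ steps.
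\end{lemma}
\begin{proof}
By \cite[Theorem 10.42]{beck}, $F(X_t)-\min F\le2(1-\sqrt{\nu/\Lambda})^t(F(X_0)-\min F)$. This gives the last claim. The proximal gradient inequality \cite[Theorem 10.16]{beck} gives
\begin{equation}\label{eq:energy}
F(X_{t+1})+\tfrac\Lambda2\|X_{t+1}-X_t\|^2\le F(X_t)+\tfrac\Lambda2\|Y_t-X_t\|^2 .
\end{equation}
Since $\beta\le1$, it follows that $F(X_t)+\frac\Lambda2\|X_t-X_{t-1}\|^2\le F(X_0)\le E$. Therefore
\[
\|\cN(Y_t)\|_*\le3E/\lambda,\qquad
\|\nabla\phi(Y_t)\|\le\sqrt{2\Lambda\phi(X_t)}+\Lambda\|X_t-X_{t-1}\|\le2\sqrt{\Lambda E}.
\]
So $\cN(Y_t)$ has at most $6\Lambda E/\lambda^2$ singular values above $\lambda/(2\Lambda)$, and $\cN(\nabla\phi(Y_t))/\Lambda$ has at most $16\Lambda E/\lambda^2$. The matrix $\cN(X_{t+1})$ is their difference, soft-thresholded at level $\lambda/\Lambda$. By Weyl's inequality its rank is at most $22\Lambda E/\lambda^2=p$. The bound on $\rank(Y_t)$ follows.
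\end{proof}

The second lemma is an approachability argument in the style of Blackwell \cite{blackwell}. Its constant $1/2$ produces the constant $1/16$ in the threshold.

\begin{lemma}\label{lem:game}
Let $p\le r_1$, $\Theta_0=0$ and $\Theta_j=\Theta_{j-1}+S_j$. Suppose that $\|S_j\|_2\le\lambda$. Suppose also that the columns of $S_j$ are orthogonal to the leading $r_1$ left singular vectors of $\Theta_{j-1}$, and its rows to the leading $p$ right singular vectors. With $B^2=\frac1J\sum_{j\le J}\|S_j\|^2$,
\[
\frac{\|\Theta_J\|_2}J\le\frac B{2\sqrt{r_1}}+\frac B{\sqrt{Jp}}+\frac\lambda J .
\]
\end{lemma}
\begin{proof}
Put $\tau_j=\sum_{i\le j}\|S_i\|/(2\sqrt{r_1})$ and $\Psi_j=\sum_i(\sigma_i(\Theta_j)-\tau_j)_+^2$. Thus $\Psi_j$ is the squared distance from $\Theta_j$ to the spectral ball of radius $\tau_j$. Let $M$ be $\Theta_{j-1}$ soft-thresholded at level $\tau_j$, with singular values $m_i$. Then
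\[
\|M-[M]_{r_1}\|^2\le\frac1{r_1}\Big(\sum_{i\le r_1}m_i\Big)\Big(\sum_{i>r_1}m_i\Big)\le\frac{\|M\|_*^2}{4r_1}.
\]
As $S_j$ is orthogonal to $[M]_{r_1}$, we get $\ip{M}{S_j}\le(\tau_j-\tau_{j-1})\|M\|_*$. The matrix $\Theta_{j-1}-M$ lies in the ball of radius $\tau_j$, so
\[
\Psi_j\le\|M+S_j\|^2\le\|M\|^2+2(\tau_j-\tau_{j-1})\|M\|_*+\|S_j\|^2\le\Psi_{j-1}+\|S_j\|^2 .
\]
Hence $\Psi_j\le JB^2$, and $\sigma_{p+1}(\Theta_j)\le\tau_J+B\sqrt{J/p}$ for all $j\le J$. Also $\tau_J\le JB/(2\sqrt{r_1})$.

The matrix $S_j$ is orthogonal to $[\Theta_{j-1}]_p$ on both sides. Therefore
\[
\|\Theta_j\|_2\le\max\{\|\Theta_{j-1}\|_2,\ \sigma_{p+1}(\Theta_{j-1})+\lambda\},
\]
and induction finishes the proof.
\end{proof}

\subsection{The method}

If $r\ge\min\{m,n\}$, ordinary accelerated gradient descent suffices. If $\kappa$ is at most a constant $\kappa_0(\eps)$, Corollary~\ref{cor:main}$(i)$ suffices. So assume $r<\min\{m,n\}$ and that $\kappa$ is large in terms of $\eps$. Then $\kappa s/16\le\rb\le\kappa s$. Put
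\[
r_1=\lceil(1+\eps/2)\rb\rceil,\qquad p=\lfloor\eps\rb/12\rfloor,\qquad\zeta=\eps/100,\qquad L'=L+\mu,\qquad\mu'=\mu L/L' .
\]
Then $r_1+5p\le r$, and $p$ is within absolute constant factors of $\eps\kappa s$.

An epoch starts from a matrix $C$ of rank at most $p$ and a bound $D\ge\|C-\Xs\|$. Using $O_\eps(\sqrt\kappa)$ queries, it returns $C^+$ of rank at most $p$ with
\begin{equation}\label{eq:epoch}
\|C^+-\Xs\|^2\le(1-\eps/8)D^2 .
\end{equation}
Starting from $C=0$ and $D=D_0$, and repeating $O(\eps^{-1}\log(1/\rho))$ times, proves the theorem.

Let $P_C$ project onto the column space of $C$. The matrix $(I-P_C)\Xs=(I-P_C)(\Xs-C)$ has rank at most $s$, so
\begin{equation}\label{eq:nuc}
\|(I-P_C)\Xs\|_*\le\sqrt s\,D .
\end{equation}

\noindent\textit{Step 1: a warm start.}
Put $E=4224\,LsD^2/p$, so that $E=O_\eps(\mu D^2)$. For $E_i=2^{-i}LD^2$ define
\[
H_i(X)=f(X)+\frac{E_i}{8D^2}\|X-C\|^2+\lambda(E_i)\|(I-P_C)X\|_* .
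\]
Then $H_0(C)\le E_0$ and $H_{i+1}\le H_i$. As long as $E_i\ge E$, inequality \eqref{eq:nuc} gives $\min H_i\le H_i(\Xs)\le E_i/8+E_i/8$.

Apply Lemma~\ref{lem:fista} with $P=P_C$, $P'=0$ and $\nu=2^{-i-2}L$. In $O(2^{i/2})$ steps it turns a point with $H_i\le E_i$ into one with $H_i\le E_i/2$, and hence with $H_{i+1}\le E_{i+1}$. Stop at the first $i$ with $E_i<E$. After $O(\sqrt{p/s})=O(\sqrt\kappa)$ queries of rank at most $3p$, we have a matrix $W$ with $f(W)\le E$ and $\rank((I-P_C)W)\le p$. From now on $\lambda=\lambda(E)$, so that $\lambda\sqrt s=O_\eps(\mu D)$.

\medskip\noindent\textit{Step 2: the subproblems.}
Put $\Theta_0=0$. In round $j=1,\dots,J$, let $P_j$ project onto the span of the columns of $C$ and $W$ and the leading $r_1$ left singular vectors of $\Theta_{j-1}$. Let $P'_j$ project onto the leading $p$ right singular vectors of $\Theta_{j-1}$. Put $\cN_j(X)=(I-P_j)X(I-P_j')$. We compute a point $X_j$, and a subgradient $S_j$ of $\lambda\|\cN_j(\cdot)\|_*$ at $X_j$, such that
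\begin{equation}\label{eq:inner}
\|\nabla f(X_j)+S_j\|\le\zeta\mu D .
\end{equation}
We then set $\Theta_j=\Theta_{j-1}+S_j$. Any such subgradient satisfies $S_j=\cN_j(S_j)$, $\|S_j\|_2\le\lambda$ and $\ip{S_j}{X_j}\ge0$.

To obtain \eqref{eq:inner} without a factor $\log\kappa$, we use accumulated regularization \cite{allenzhu,lan}. Put
\[
I_0=\lfloor\log_4\kappa\rfloor,\qquad\nu_i=4^i\mu,\qquad\gamma_i=16^{-i}\zeta^2\mu D^2/121 .
\]
Let $F_0=f+\lambda\|\cN_j(\cdot)\|_*$. Since $\cN_j(W)=0$ and $F_0(W)\le E$, Lemma~\ref{lem:fista} finds from $W$ a point $W_0$ with gap at most $\gamma_0$ in $O_\eps(\sqrt\kappa)$ steps.

For $i=1,\dots,I_0$, put $F_i=F_{i-1}+\frac{\nu_i}2\|\cdot-W_{i-1}\|^2$. The gap of $W_{i-1}$ for $F_i$ is at most $\gamma_{i-1}$. So Lemma~\ref{lem:fista}, started at $W_{i-1}$, finds a point $W_i$ with gap at most $\gamma_i$ in $O(2^{-i}\sqrt\kappa)$ steps. The lemma applies because $\sum_{i=1}^{I_0}\nu_i\le\frac43L$ and
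\begin{equation}\label{eq:chain}
F_i(W_i)\le F_i(W_{i-1})=F_{i-1}(W_{i-1})\le\dots\le E .
\end{equation}
All queries have rank at most $(r_1+2p)+p+2p\le r$.

Let $\phi$ be the smooth part of $F_{I_0}$. Let $X_j$ be the result of one proximal gradient step from $W_{I_0}$, and put $S_j=\Lambda(W_{I_0}-X_j)-\nabla\phi(W_{I_0})$. This is a subgradient of the penalty at $X_j$. The map $X\mapsto X-\nabla\phi(X)/\Lambda$ is nonexpansive, and $\gamma_{I_0}\le4\gamma_0/\kappa$. With \eqref{eq:energy}, this gives
\[
\|\nabla\phi(X_j)+S_j\|\le\Lambda\|X_j-W_{I_0}\|\le\sqrt{2\Lambda\gamma_{I_0}}\le\sqrt{24\mu\gamma_0}.
\]
By \eqref{eq:energy} and \eqref{eq:chain}, for $1\le i\le I_0$,
\[
\min F_{i-1}+\tfrac{\nu_i}2\|X_j-W_{i-1}\|^2\le F_{I_0}(X_j)\le F_{i-1}(W_{i-1})\le\min F_{i-1}+\gamma_{i-1}.
\]
Hence $\|\nabla\phi(X_j)-\nabla f(X_j)\|\le\sum_{i\ge1}\sqrt{2\nu_i\gamma_{i-1}}\le\sqrt{32\mu\gamma_0}$. As $\sqrt{24}+\sqrt{32}<11$, we obtain \eqref{eq:inner}.

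\medskip\noindent\textit{Step 3: averaging.}
Put $d_j=\|X_j-\Xs\|$. By \eqref{eq:coco}, \eqref{eq:inner} and $\ip{S_j}{X_j}\ge0$,
\[
\|\nabla f(X_j)\|^2/L'+\mu'd_j^2\le\ip{\nabla f(X_j)}{X_j-\Xs}\le\ip{S_j}{\Xs}+\zeta\mu Dd_j .
\]
By \eqref{eq:inner} again, $\|S_j\|^2\le(1+\zeta)(\|\nabla f(X_j)\|^2+\zeta\mu^2D^2)$. Also $\mu Dd_j\le\mu'(D^2+d_j^2)$ and $\mu^2/L'\le\mu'$. Therefore
\[
(1-\zeta)\mu'd_j^2\le\ip{S_j}{\Xs}-\frac{\|S_j\|^2}{(1+\zeta)L'}+2\zeta\mu'D^2 .
\]
Since $P_C\Theta_J=0$, inequality \eqref{eq:nuc} gives $\ip{\Theta_J}{\Xs}\le\sqrt s\,D\|\Theta_J\|_2$. Choose $J=O_\eps(1)$ with $J\ge4r_1/(\zeta^2p)$ and $J\ge\lambda\sqrt s/(\zeta\mu'D)$, and put $\bar X=\frac1J\sum_jX_j$. Averaging over $j$ and applying Lemma~\ref{lem:game},
\begin{align*}
(1-\zeta)\mu'\|\bar X-\Xs\|^2&\le\frac{(1+\zeta)\sqrt s\,DB}{2\sqrt{r_1}}-\frac{B^2}{(1+\zeta)L'}+3\zeta\mu'D^2\\
&\le\Big(\frac{(1+\zeta)^3sL'}{16r_1\mu'}+3\zeta\Big)\mu'D^2 .
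\end{align*}
Now $sL'/(16\mu')=(\kappa+1)^2s/(16\kappa)\le\rb$, and $\rb/r_1\le1-\eps/3$. It follows that
\[
\|\bar X-\Xs\|^2\le(1-\eps/3+8\zeta)D^2\le(1-\eps/4)D^2 .
\]

\noindent\textit{Step 4: truncation.}
Put $C^+=[\bar X]_p$ and $u=\sqrt{s/(p+1-s)}$. By the Eckart--Young theorem, $\sqrt s\,\sigma_{p+1}(\bar X)\le u\|\bar X-\Xs\|$. Apply \eqref{eq:id} and \eqref{eq:cross} with $Z=\bar X$, with $P$ the projector onto its leading $p$ left singular vectors, and with $Q=I-P$. This gives
\[
\|C^+-\Xs\|^2\le(1+2u+2u^2)\|\bar X-\Xs\|^2 .
\]
For $\kappa\ge\kappa_0(\eps)$ we have $2u+2u^2\le\eps/8$, and \eqref{eq:epoch} follows. \hfill$\blacksquare$

\end{document}
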